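# Sparse Tensor SVD at Every Signal Strength: Optimal Rates and Computational Thresholds

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the estimation of an order-$d$ tensor with low Tucker rank and row-sparse loadings in Gaussian noise. Zhang and Han attained the minimax rate in polynomial time when the squared signal-to-noise ratio exceeds $s_1\cdots s_d\log p$ and further polynomial terms in the sparsities and ranks. We show that $\prod_k\min(s_k,\sqrt{p_k})\cdot\log p$ suffices. This holds for arbitrary dimensions, sparsity levels and ranks, and the risk is minimax up to a constant. We then remove the assumption on signal strength altogether. The same estimator has an explicit risk bound at every signal strength, and a lower bound for low-degree polynomials matches it up to logarithmic factors over the whole parameter range.

## 1 Introduction

Multiway data are often summarized by a few directions along each mode. In tensor SVD, one observes a $p_1\times\cdots\times p_d$ array $\mathbf Y=\mathbf X+\mathbf Z$, where $\mathbf X$ has Tucker rank $(r_1,\dots,r_d)$ and the noise has level $\sigma$. The aim is to recover $\mathbf X$ and its singular subspaces. The difficulty depends on $\lambda$, the least nonzero singular value of the matricizations of $\mathbf X$. For dense cubic tensors of side $p_0$, the known efficient methods work when $\lambda^2/\sigma^2\gtrsim p_0^{d/2}$. Their guarantees restrict the ranks or require larger $\lambda$ as the ranks grow (Richard and Montanari, 2014; Zhang and Xia, 2018; Luo et al., 2021; Kumar et al., 2025).

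Zhang and Han (2019) considered the sparse model, in which the mode-$k$ loading has at most $s_k$ nonzero rows. Their main theorem gives error bounds for the STAT-SVD algorithm when the $\log p_k$ are comparable and

$$
\lambda^2/\sigma^2\ \gtrsim\ s_1\cdots s_d\log(p_1\cdots p_d)+\Big(\sum_k s_kr_k\Big)^2+\max_k\prod_{l\ne k}r_l^2. \tag{1}
$$

These bounds are minimax when $\log(p_k/s_k)\asymp\log p_k$ in the sparse modes.

Later work on thresholds has concentrated on rank one with equal dimensions and equal sparsities. For loadings with entries of comparable size, Luo and Zhang (2022) located the threshold at $\min(s_0,\sqrt{p_0})^d$, up to logarithms and under a planted clique conjecture. Choo and d'Orsi (2021) gave time–signal tradeoffs, an extension to several spikes with disjoint supports, and low-degree bounds for detection. Fu and Sohn (2026) proved sharp low-degree estimation bounds for a single spike. Luo and Zhang asked whether (1) is tight, and what happens when only some modes are sparse.

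In this article we answer both questions, with no restriction on the ranks or the condition number.

* Theorem 1 gives the minimax rate for $\mathbf X$ once $\lambda^2/\sigma^2\gtrsim\prod_k\min(s_k,\sqrt{p_k})\cdot\log(p_1\cdots p_d)$, together with bounds for the subspaces. It implies the error bounds of Zhang and Han, for a different estimator.
* Theorem 2 bounds the error for every $\lambda\ge0$.
* Theorems 3 and 4 show that this bound is optimal among low-degree polynomials, up to logarithmic factors, at every $\lambda$.

To our knowledge, the rate in Theorems 2 and 4 is new even for dense tensors of growing rank.

Section 2 formulates the problem and Section 3 describes the procedure. Section 4 states the results, and Section 5 treats unknown ranks. The upper bounds are proved in Section 6. The remaining proofs and the technical lemmas are in the appendices.

## 2 Problem Formulation

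### 2.1 Notations and Preliminaries

The order $d\ge2$ is fixed, and the constants $C,c>0$ depend only on $d$. Write $[n]=\{1,\dots,n\}$, $p=\prod_kp_k$, $p_{-k}=p/p_k$ and $p_T=\prod_{k\in T}p_k$. The same conventions apply to $s,r,q$. Put

$$L=\log(ep),\qquad \ell_k=\log(ep_k/s_k).$$

The mode-$k$ matricization of $\mathbf X$ is $X_k=\mathcal M_k(\mathbf X)$, and $[\![\mathbf X;A_k]\!]=\mathbf X\times_1A_1\cdots\times_dA_d$. Given matrices $U_l$, we write $U_{-k}$ for the Kronecker product of those with $l\ne k$, ordered to agree with $\mathcal M_k$.

If $U$ has orthonormal columns, then $P_U=UU^\top$ and $P_U^\perp=I-P_U$. Also $\|\sin\Theta(\hat U,U)\|_F=\|P_{\hat U}^\perp U\|_F$. For an $a\times b$ matrix $A$, $\mathrm{SVD}_\rho(A)$ consists of $\min(\rho,a)$ leading eigenvectors of $AA^\top$. The matrix $A_J$ is $A$ with the rows outside $J$ set to zero.

### 2.2 Sparse Tensor SVD Model

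Let $1\le r_k\le s_k\le p_k$ and $r_k\le r_{-k}$; every nonzero Tucker rank satisfies the last inequality. A dense mode has $s_k=p_k$. For $\lambda\ge0$, let $\mathcal F(\lambda)$ be the set of tensors such that, for every $k$:

* $X_k$ has rank at most $r_k$;
* $X_k$ has at most $s_k$ nonzero rows;
* every nonzero singular value of $X_k$ is at least $\lambda$.

We observe $\mathbf Y=\mathbf X+\mathbf Z$, where $\mathbf Z$ has i.i.d. $N(0,\sigma^2)$ entries. As in Theorem 1 of Zhang and Han, $\sigma$ and the $r_k$ are known. The $s_k$ and $\lambda$ are unknown.

Three quantities describe the problem. The *statistical rate* is

$$\Psi=r+\sum_k\psi_k,\qquad\psi_k=s_kr_k+s_k\ell_k.$$

Since $j\log(ep_k/j)$ increases on $[1,p_k]$, we have $\Psi\ge L$.

The *threshold* is $\Lambda=\min_{T\subseteq[d]}\Lambda_T$, where

$$\Lambda_\emptyset=\sqrt{p(1+L/p_{\min})},\qquad\Lambda_T=s_T\big(\sqrt{p_{T^c}L}+L\big)\quad(T\neq\emptyset).$$

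Taking $T=T_0:=\{k:s_k\le\sqrt{p_k}\}$ gives the upper bound in

$$
L/2\le\Lambda\le2L\prod_k\min(s_k,\sqrt{p_k}). \tag{2}
$$

To define the *computational cost*, for real $m\in[1,r_{\max}]$ put

$$
h_k(m)=\begin{cases}\max\{\sqrt{s_k},\ \min(s_k/m,\sqrt{p_k})\},&m\le r_k,\\ \sqrt{r_k},&m>r_k,\end{cases}\qquad H(m)=\prod_kh_k(m).
$$

The cost is

$$
\Phi(\tau)=\sup\{mH(m):\ 1\le m\le r_{\max},\ H(m)\ge\tau\},\qquad\sup\emptyset=0.
$$

Both $H$ and $\Phi$ are nonincreasing, and $H(1)=\prod_k\min(s_k,\sqrt{p_k})$.

To interpret $h_k$, consider a sum of $m$ rank-one terms. Their mode-$k$ factors can share a known support of size $s_k$, or occupy separate unknown supports of size $s_k/m$. If $m>r_k$, they can lie in a known space of dimension $r_k$. Then $H(m)$ is roughly the energy that each term can carry and still remain hidden.

## 3 The Screen–Compress–Refine Procedure

Set $t=3L$. We use one subroutine, $\mathrm{Lead}_\rho(A,A')$, whose inputs are two independent noisy copies of an $a\times b$ matrix. If $a\le b$, let $J=[a]$. If $a>b$, let $A_i\in\mathbb R^b$ be the rows of $A$ and solve the semidefinite program

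$$
\min_{w\in[0,1]^a}\sum_iw_i\quad\text{subject to}\quad\sum_i(1-w_i)A_iA_i^\top\preceq(\sqrt a+\sqrt b+\sqrt{2t})^2I_b. \tag{3}
$$

Then let $J=\{i:w_i\ge1/2\}$, or $J=\{1\}$ if this set is empty. The output is $\mathrm{SVD}_\rho$ of the submatrix of $A'$ with rows $J$, padded with zero rows.

**Step 0 (Splitting).** Let $n_0=4d+5$, and draw independent standard Gaussian tensors $\mathbf G_1,\dots,\mathbf G_{n_0}$ with average $\bar{\mathbf G}$. The tensors $\mathbf Y+\sigma\sqrt{n_0}(\mathbf G_j-\bar{\mathbf G})$ are independent, with mean $\mathbf X$ and noise variance $n_0\sigma^2$. Rescale them to unit noise, and undo the scaling at the end. Each successive use of $\mathbf Y$ below takes fresh copies. Computations made in parallel, for different modes or routes, share their copies.

**Step 1 (Compression).** We maintain $p_k\times q_k$ matrices $W_k$ with orthonormal columns, starting from $W_k=I$. Write $\mathbf Y^W=[\![\mathbf Y;W_k^\top]\!]$. There are two kinds of move.

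* $\mathrm{Screen}(T)$, for nonempty $T\subseteq[d]$. Fixing the indices of the modes in $T$ gives a slice of $\mathbf Y^W$ with $n=q_{T^c}$ entries. Flag the slices whose squared norm exceeds $n+2\sqrt{nt}+2t$. If there are none, flag the first slice. For each $k\in T$, keep the columns of $W_k$ whose index occurs in a flagged slice.
* $\mathrm{Spec}(k)$. Apply $\mathrm{Lead}_{r_k}$ to two copies of $\mathcal M_k(\mathbf Y^W)$, obtaining $O_k$. Replace $W_k$ by $W_kO_k$.

A *route* is a sequence of at most $2d$ moves, possibly empty. We run every route. Their number depends only on $d$.

**Step 2 (Pilot loadings).** At the end of each route, compute $O_k$ as in $\mathrm{Spec}(k)$ for all $k$ in parallel. Set $\bar U_k=W_kO_k$.

**Step 3 (Refinement).** For each route, let $V_k$ be an orthonormal basis of the row space of $\bar U_k^\top Y_k\bar U_{-k}$. Let $Q_k$ be an orthonormal basis of the sum, over all routes, of the column spaces of $\bar U_{-k}V_k$. It has $b\le Cr_k$ columns. With a fresh copy, form $A=Y_kQ_k$ and choose $J$ to minimize

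$$
\|A_{J^c}\|_F^2+\mathrm{pen}(|J|),\qquad\mathrm{pen}(j)=12j\{b+\log(ep_k/j)\},\quad\mathrm{pen}(0)=0. \tag{4}
$$

Sorting the row norms solves this problem. Set $\hat A_k=A_J$ and $\hat U_k=\mathrm{SVD}_{r_k}(\hat A_k)$.

**Step 4 (Projection).** Return the $\hat U_k$ and $\hat{\mathbf X}=[\![\mathbf Y;P_{\hat U_k}]\!]$.

The procedure uses a bounded number of SVDs and semidefinite programs, so it runs in time polynomial in $p$.

Several ingredients are borrowed. Projecting twice before thresholding is the idea of Zhang and Han. Gaussian splitting followed by the penalized fit (4) follows Cai, Ma and Wu (2013) and Birgé and Massart (2001). Screening extends the diagonal thresholding of Johnstone and Lu (2009) to slices. Sequential truncation is due to Vannieuwenhoven et al. (2012). Program (3) adapts the reweighting method of robust statistics (Diakonikolas et al., 2016), with the signal rows in the role of outliers.

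## 4 Theoretical Analysis

**Theorem 1 (Upper bound above the threshold).**

(a) *Suppose $\mathbf X\in\mathcal F(\lambda)$ and $\lambda^2\ge C\sigma^2\Lambda$. With probability at least $1-Cp^{-2}$,*

$$\|\hat{\mathbf X}-\mathbf X\|_F^2\le C\sigma^2\Big(\prod_kr_k+\sum_ks_kr_k+\sum_ks_k\log\frac{ep_k}{s_k}\Big)=C\sigma^2\Psi.$$

(b) *Suppose $\mathbf X\in\mathcal F(0)$, and that $\lambda_k=\sigma_{r_k}(X_k)$ satisfies $\lambda_k^2\ge C\sigma^2(\Lambda+s_k\ell_k)$ for all $k$. Let $U_k=\mathrm{SVD}_{r_k}(X_k)$ and $x>0$. With probability at least $1-Cp^{-2}-de^{-x}$, for all $k$,*

$$\|\sin\Theta(\hat U_k,U_k)\|_F^2\le C\,\frac{\sigma^2(\psi_k+x)}{\lambda_k^2}\Big(1+\frac{\sigma^2r_{-k}}{\lambda_k^2}\Big).$$

**Remark 1 (Comparison).** We have $\Lambda\le\Lambda_{[d]}\le2sL$. Hence (1) implies both hypotheses and makes the last factor in (b) bounded. Taking $x=\log p$ recovers the bounds of Zhang and Han when the $\log p_k$ are comparable. For dense tensors with $p_{\min}\ge L$, we have $\Lambda\le\sqrt{2p}$. This is the condition of Zhang and Xia (2018), now without a restriction on the ranks.

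Between these cases the gain is polynomial. Take $d=3$, $p_k=p_0$, bounded ranks, $s_1=s_2=p_0^{1/4}$ and a dense third mode. Condition (1) requires $\lambda^2/\sigma^2\gtrsim p_0^2$, and the dense theory requires $p_0^{3/2}$. Theorem 1 requires $p_0\sqrt{\log p_0}$.

The next theorem has no hypothesis on the signal strength.

**Theorem 2 (Upper bound at every signal strength).** *For every $\lambda\ge0$ and $\mathbf X\in\mathcal F(\lambda)$, with probability at least $1-Cp^{-2}$,*

$$\|\hat{\mathbf X}-\mathbf X\|_F^2\le C\sigma^2\Big\{\Psi+L\,\Phi\Big(\frac{\lambda^2}{C\sigma^2L}\Big)\Big\}.$$

**Remark 2 (Proof sketch).** Each move discards some signal. We schedule the moves at times $m\in[1,r_{\max}]$ so that a move at time $m$ discards energy about $mH(m)$ and acts on a tensor with at most $H(m)^2$ entries. We stop when $H(m)$ falls below $\lambda^2/(C\sigma^2L)$. From that point on, pilots with a constant angle are available, and one refinement step brings their error down to the statistical rate.

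Next we turn to lower bounds. The first extends Theorem 3 of Zhang and Han from $\mathcal F(0)$ to every $\mathcal F(\lambda)$.

**Theorem 3 (Statistical lower bound).** *If $s_k\ge2r_k$ for all $k$, then for every $\lambda\ge0$,*

$$\inf_{\tilde{\mathbf X}}\sup_{\mathbf X\in\mathcal F(\lambda)}\mathbb E\|\tilde{\mathbf X}-\mathbf X\|_F^2\ge c\sigma^2\Psi.$$

**Theorem 4 (Low-degree lower bound).** *Let $D\ge1$ be an integer and $\kappa=CD^{4d+6}$. For every $\lambda\ge0$ there is a prior supported on $\mathcal F(\lambda)$ such that every map $f$ whose entries are polynomials of degree at most $D$ satisfies*

$$\mathbb E\|f(\mathbf Y)-\mathbf X\|_F^2\ge\frac{\sigma^2}{\kappa}\,\Phi\Big(\frac{\kappa\lambda^2}{\sigma^2}\Big).$$

For polylogarithmic $D$, Theorems 2–4 identify the rate

$$\sigma^2\{\Psi+\Phi(\lambda^2/\sigma^2)\},$$

up to logarithmic factors in the value and the argument of $\Phi$. In particular, the error of degree-$D$ polynomials is at least $\sigma^2H(1)/\kappa$ when $\lambda^2\le\sigma^2H(1)/\kappa$. So whenever $H(1)\gg\kappa\Psi$, such estimators cannot lower the threshold of Theorem 1(a) by more than logarithmic factors.

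**Remark 3 (The balanced case).** Let $p_k=p_0$, $s_k=s_0$ and $r_k=r_0$. If $s_0\le\sqrt{p_0}$, then $\Phi(\tau)=s_0^d\,1\{\tau\le s_0^d\}$. Otherwise there are two thresholds:

$$
\Phi(\tau)=\max\Big\{\min\Big(r_0,\frac{s_0}{\sqrt{p_0}}\Big)p_0^{d/2}\,1\{\tau\le p_0^{d/2}\},\ \ r_0s_0^{d/2}\,1\{\tau\le s_0^{d/2}\}\Big\}.
$$

For dense tensors with no assumption on $\lambda$, the rate is $\sigma^2(r_0^d+r_0p_0^{d/2})$, up to logarithms.

**Remark 4 (Scope).** Theorem 4 is unconditional, but it concerns polynomials. For general efficient algorithms it is evidence only, and the general low-degree conjecture has counterexamples (Mao, 2026). We do not determine the logarithmic factors in the computational terms. For matrices with sparsity near $\sqrt{p_k}$, covariance thresholding gives finer ones (Deshpande and Montanari, 2016). Our lower bounds concern tensor recovery, and we do not prove that the last factor in Theorem 1(b) is necessary.

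## 5 Data-driven Rank Selection

Split $\mathbf Y$ into two independent copies $\mathbf Y'$ and $\mathbf Y''$, as in Step 0. Run the procedure on $\mathbf Y'$ for each of the $p$ rank vectors in $\prod_k[p_k]$. Add $\mathbf Y'$ itself to the resulting list of estimates. Let $\tilde{\mathbf X}$ be the member of the list closest to $\mathbf Y''$. This estimator requires only $\sigma$.

**Proposition 1.** *For all ranks, sparsity levels and $\lambda$, the risk $\mathbb E\|\tilde{\mathbf X}-\mathbf X\|_F^2$ obeys the bound of Theorem 2. If $\lambda^2\ge C\sigma^2\Lambda$, it is at most $C\sigma^2\Psi$.*

## 6 Proofs

We take the noise level of each copy to be one, which changes only the constants. Each lemma of Appendix B is applied conditionally on the copies already used. The orthonormal matrices involved are then fixed, so the projected noise is again i.i.d. standard Gaussian.

In each case we analyze a single route, chosen from the parameters. It involves a bounded number of events, each failing with probability at most $Cp^{-2}$. We work on their intersection.

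### 6.1 Proof of Theorem 1

**Step 1 (A measure of residuals).** Call a matrix $E$ *$(\alpha,\beta)$-small* if

$$\sum_{i\le j}\sigma_i^2(E)\le\alpha j+\beta\quad\text{for all }j\ge1.$$

Equivalently, $\|EV\|_F^2\le\alpha j+\beta$ whenever $V$ has $j$ orthonormal columns. We use the following elementary facts.

* Multiplication by a contraction preserves the property.
* The sum of an $(\alpha,\beta)$-small and an $(\alpha',\beta')$-small matrix is $(2\alpha+2\alpha',2\beta+2\beta')$-small.
* An $(\alpha,\beta)$-small matrix has $\|E\|^2\le\alpha+\beta$ and $\|E\|_F^2\le\alpha\operatorname{rank}(E)+\beta$.
* A matrix with $\|E\|_F^2\le B$ is both $(B,0)$-small and $(0,B)$-small.

Put $\omega(a,b)=\sqrt{ab}+\sqrt{(a+b)L}+L$ and $\omega_k=\omega(q_k,q_{-k})$. Then $\omega_k\le4L\sqrt q$.

**Step 2 (The effect of a move).** Let $\mathbf X^W=[\![\mathbf X;W_k^\top]\!]$. Define the *loss* of a move as the decrease in $\|\mathbf X^W\|_F^2$.

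Suppose each mode has either $W_k=I$ or $q_k\le s_k$. Then $\mathcal M_k(\mathbf X^W)$ has rank at most $r_k$ and at most $s_k$ nonzero rows. Lemmas 1 and 3 give

$$
\mathrm{Screen}(T):\quad q_k\le s_k\text{ for }k\in T\text{ afterwards},\qquad\text{loss}\le Cs_T(\sqrt{q_{T^c}L}+L), \tag{5}
$$

$$
\mathrm{Spec}(k):\quad q_k\le r_k\text{ afterwards},\qquad\text{loss}\le C(r_k\omega_k+\psi_k). \tag{6}
$$

The losses are expressed in the dimensions before the move. The supposition therefore holds all along the route. The losses add up to

$$B:=\|\mathbf X-[\![\mathbf X;P_{W_k}]\!]\|_F^2.$$

**Step 3 (The pilots).** Put $E_k=P_{\bar U_k}^\perp X_k$, and split $\mathbf X$ into $[\![\mathbf X;P_{W_l}]\!]$ and the remainder. The first part contributes to $E_k$ a matrix with the same nonzero singular values as $P_{O_k}^\perp\mathcal M_k(\mathbf X^W)$. This matrix has rank at most $r_k$, and it is $(C(\omega_k+s_k),Cs_k\ell_k)$-small by Lemma 3. The remainder contributes a matrix of squared Frobenius norm at most $B$.

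By Step 1, with $\omega_k$ evaluated at the end of the route:

1. $E_k$ is $(C(\omega_k+B),\,C\psi_k)$-small;
2. $E_k$ is $(C\omega_k,\,C(\psi_k+B))$-small;
3. $E_k$ is $(0,\,C(r_k\omega_k+\psi_k+B))$-small;
4. $\|E_k\|^2\le C(\omega_k+B+s_k\ell_k)$.

**Step 4 (Refinement).** We prove the following implication for any given route:

$$
\text{every }E_k\text{ is }(\lambda^2/4,\beta)\text{-small}\quad\Longrightarrow\quad\|\hat{\mathbf X}-\mathbf X\|_F^2\le C(\Psi+\beta). \tag{7}
$$

Let $\epsilon_k=\|\hat A_k-X_kQ_k\|_F$. By Lemma 4, $\epsilon_k^2\le C(\psi_k+x)$ with probability at least $1-e^{-x}$. In this step take $x=t$.

Since $X_kQ_k$ has rank at most $r_k$, the Eckart–Young theorem gives $\|P_{\hat U_k}^\perp\hat A_k\|_F\le\epsilon_k$. The range of $Q_k$ contains that of $\bar U_{-k}V_k$, so

$$
\|P_{\hat U_k}^\perp X_k\bar U_{-k}V_k\|_F\le\|P_{\hat U_k}^\perp X_kQ_k\|_F\le2\epsilon_k. \tag{8}
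$$

Write the matrix that defines $V_k$ as $G_k+N_k$, where $G_k=\bar U_k^\top X_k\bar U_{-k}$ and $N_k$ is standard Gaussian with at most $r$ entries. Since $(G_k+N_k)P_{V_k}^\perp=0$,

$$
\|G_kP_{V_k}^\perp\|_F^2\le\|N_k\|_F^2\le2r+3t. \tag{9}
$$

Lemma 5 provides subspaces $\mathcal U_k$ such that

$$
\|\bar U_k^\top y\|^2\ge\|y\|^2/2\quad\text{for all }y\in\mathcal U_k. \tag{10}
$$

It also shows that $\mathbf X^\circ=[\![\mathbf X;P_{\mathcal U_k}]\!]$ satisfies $\delta^2:=\|\mathbf X-\mathbf X^\circ\|_F^2\le4d\beta$.

The mode-$l$ fibers of $\mathbf X^\circ$ lie in $\mathcal U_l$, and multiplication along other modes preserves this. Apply (10) in the modes $l\ne k$, and then in mode $k$:

$$
\begin{aligned}
2^{-d/2}\|P_{\hat U_k}^\perp X_k^\circ\|_F&\le\|P_{\hat U_k}^\perp X_k^\circ\bar U_{-k}\|_F\\
&\le\|P_{\hat U_k}^\perp X_k^\circ\bar U_{-k}V_k\|_F+\sqrt2\,\|\bar U_k^\top X_k^\circ\bar U_{-k}P_{V_k}^\perp\|_F\\
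&\le(2\epsilon_k+\delta)+\sqrt2\,(\sqrt{2r+3t}+\delta).
\end{aligned}
$$

The last line uses (8) and (9). As $t\le3\Psi$, it follows that $\|P_{\hat U_k}^\perp X_k\|_F^2\le C(\Psi+\beta)$.

The final projection uses a fresh copy. Hence

$$\|\hat{\mathbf X}-\mathbf X\|_F^2\le\sum_k\|P_{\hat U_k}^\perp X_k\|_F^2+2r+3t,$$

which proves (7).

**Step 5 (Part (a)).** Let $T$ attain the minimum defining $\Lambda$.

If $T\ne\emptyset$, take the route consisting of $\mathrm{Screen}(T)$ alone. By (5), $B\le C\Lambda$ and $q\le s_Tp_{T^c}$, so $\omega_k\le C\Lambda$.

If $T=\emptyset$, take the empty route. Then $B=0$. Also $p_k+p_{-k}\le2p/p_{\min}$, which again gives $\omega_k\le C\Lambda$.

By item 1 of Step 3, each $E_k$ is $(C\Lambda,C\Psi)$-small. Part (a) now follows from (7).

**Step 6 (Part (b)).** Use the same route. Item 4 and the hypothesis give $\|E_k\|^2\le\lambda_k^2/2$. Therefore (10) holds on the whole column space of $X_k$, for every $k$.

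In particular, $\bar U_k$ has $r_k$ columns, and the square matrix $U_k^\top\bar U_k$ has singular values at least $2^{-1/2}$. So $\|y^\top\bar U_k^\top X_k\|\ge\lambda_k\|y\|/\sqrt2$ for all $y$. Applying (10) in the other modes yields

$$\sigma_{r_k}(G_k)\ge g:=2^{-d/2}\lambda_k.$$

Let $R$ contain the $r_k$ right singular vectors of $G_k$. By (2), $\lambda_k^2$ exceeds a large multiple of $r_k+L$. Fact (G1) of Appendix B then gives

$$\|N_kR\|\le g/2,\qquad\|N_k\|^2\le C(r_{-k}+L).$$

For $v=(G_k+N_k)^\top y$, we obtain $\|R^\top v\|\ge g\|y\|/2$ and $\|P_R^\perp v\|\le\|N_k\|\,\|y\|$. Thus $V_k$ has $r_k$ columns, and every $v$ in its range satisfies

$$
\|G_kv\|^2\ge g^2\|R^\top v\|^2\ge\frac{g^4\|v\|^2}{g^2+4\|N_k\|^2}\ge\frac{c\lambda_k^4}{\lambda_k^2+r_{-k}}\|v\|^2.
$$

Consequently $\sigma_{r_k}^2(X_k\bar U_{-k}V_k)\ge c\lambda_k^4/(\lambda_k^2+r_{-k})$.

The left side of (8) is at least $\|P_{\hat U_k}^\perp U_k\|_F\cdot\sigma_{r_k}(X_k\bar U_{-k}V_k)$. Together with $\epsilon_k^2\le C(\psi_k+x)$, this proves (b). $\square$

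### 6.2 Proof of Theorem 2

Let $\tau=\lambda^2/(C_1L)$ for a large constant $C_1$. If $H(1)<\tau$, then (2) and Theorem 1(a) give the result. So assume $H(1)\ge\tau$.

**Step 1 (The schedule).** Schedule the following moves, of which there are at most $2d$:

* $\mathrm{Screen}(T_0)$ at time $1$, if $T_0\ne\emptyset$;
* $\mathrm{Screen}(\{k\})$ at time $s_k/\sqrt{p_k}$, for each $k\notin T_0$ with $s_k/\sqrt{p_k}<r_k$;
* $\mathrm{Spec}(k)$ at time $r_k$, for each $k$.

Order them by time, with $\mathrm{Screen}(T_0)$ first. Consider any later move, scheduled at time $m$. We claim that just before it,

$$
q_l\le h_l(m)^2\quad\text{for all }l. \tag{11}
$$

If $\mathrm{Spec}(l)$ has been performed, then $q_l\le r_l\le h_l(m)^2$. Otherwise $m\le r_l$, and there are two cases.

* Mode $l$ has been screened. Then $q_l\le s_l\le h_l(m)^2$.
* Mode $l$ has not been screened. Then $l\notin T_0$ and $m\le s_l/\sqrt{p_l}$, either because its screening is pending or because $r_l\le s_l/\sqrt{p_l}$. Hence $h_l(m)^2=p_l$.

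This proves (11).

**Step 2 (The losses).** A move at time $m$ has loss at most $C\{LmH(m)+\Psi\}$.

For $\mathrm{Screen}(T_0)$, this follows from (5) and $s_{T_0}\sqrt{p_{T_0^c}}=H(1)$. For $\mathrm{Screen}(\{k\})$, use (5), (11) and $s_k=m\sqrt{p_k}=mh_k(m)$. For $\mathrm{Spec}(k)$, use (6), $r_k=m$ and $\omega_k\le4LH(m)$.

**Step 3 (Stopping).** Take the route formed by the moves whose times satisfy $H(m)\ge\tau$. Since $H$ is nonincreasing, this is an initial segment of the schedule. By Step 2,

$$B\le C\{L\Phi(\tau)+\Psi\}.$$

Suppose some move remains, and let $m$ be the time of the next one. By (11), $\omega_k\le4LH(m)<4\lambda^2/C_1$. For large $C_1$, item 2 of Section 6.1 shows that each $E_k$ is $(\lambda^2/4,C(\Psi+B))$-small.

Suppose instead that no move remains. Then $H(r_{\max})\ge\tau$ and $\sqrt q\le\sqrt r\le H(r_{\max})$, so $r_k\omega_k\le4L\Phi(\tau)$. Item 3 shows that each $E_k$ is $(0,C\{L\Phi(\tau)+\Psi\})$-small.

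In both cases (7) completes the proof. $\square$

## Appendix A. Additional Proofs

Throughout this appendix, $\sigma=1$.

### A.1 Proof of Theorem 3

Since $r_k\le r_{-k}$, a generic tensor supported on $\prod_k[r_k]$ has Tucker rank $(r_1,\dots,r_d)$. Fix such a tensor $\mathbf X^0$, scaled so that its nonzero singular values are at least $\lambda+\sqrt r$.

Adding any tensor with the same support and entries in $[-1,1]$ keeps it in $\mathcal F(\lambda)$. This subproblem consists of $r$ bounded normal means, so its minimax risk is at least $cr$.

Next fix $k$, and let $V$ contain the $r_k$ right singular vectors of $X_k^0$. Consider $X_k=X_k^0+AV^\top$, where the first $r_k$ rows of $A$ vanish and at most $j=s_k-r_k$ others are nonzero. The row space in mode $k$ and the column spaces in the other modes are unchanged. The corresponding Gram matrices only increase. Hence $\mathbf X\in\mathcal F(\lambda)$.

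Estimating $A$ is a normal means problem. Fixing its support gives the lower bound $jr_k$. Restricting $A$ to one column gives the standard bound $cj\log(ea/j)$ for $j$-sparse means in dimension $a=p_k-r_k$ (Birgé and Massart, 2001). Since $j\ge s_k/2$ and $a/j\ge p_k/s_k$, the risk is at least $c\psi_k$. The largest of these $d+1$ bounds is at least $c\Psi$. $\square$

### A.2 Proof of Theorem 4

Put

$$\gamma=\tfrac12(D+1)^{-2d-4},\qquad K=C_0D,$$

where $C_0$ is a large integer. It suffices to prove the result with $\kappa=2^{d+3}K^{2d+2}/\gamma$. We may assume $\Phi(\kappa\lambda^2)>0$. Choose $m$ with $H(m)\ge\kappa\lambda^2$ and $mH(m)\ge\Phi(\kappa\lambda^2)/2$. We use the priors of Lemma 6, together with the notation $n,q_k,a_k,\eta,\theta,\xi_{k,j}$ introduced there.

If $m<K^{2d+2}$, take $n=1$ and $(q_k,a_k)=(p_k,s_k)$. Then $\eta=H(1)\ge H(m)$. The only nonzero singular value has square $\gamma\eta\ge\lambda^2$, so the prior is supported on $\mathcal F(\lambda)$. Lemma 6 gives risk at least $\gamma H(m)/2$, which is enough. From now on assume $m\ge K^{2d+2}$.

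**Step 1 (A scale separated from the ranks).** Let $z$ be the integer with $K^z\le m<K^{z+1}$. The $d+1$ open intervals $(K^{z-2i-2},K^{z-2i})$, $0\le i\le d$, are disjoint. One of them therefore contains no $r_k$. For that $i$, set $n=K^{z-2i-1}$ and $m'=Kn$. Then

$$n\ge m/K^{2d+2},\qquad m'\le m.$$

Every mode is either *tall*, meaning $r_k\ge m'$, or *short*, meaning $r_k\le n/K$. At least one mode is tall, because $r_{\max}\ge m$.

**Step 2 (The prior).** For a tall mode with $h_k(m')=\sqrt{s_k}$, take $q_k=a_k=s_k$. Any other tall mode has $s_k/m'>\sqrt{s_k}>m'$, and there we take $q_k=p_k$ and $a_k=\lfloor s_k/m'\rfloor$. In both cases

$$a_k\ge Kn,\qquad\min(a_k,\sqrt{q_k})\ge h_k(m')/2.$$

If there are short modes, restrict each to its first $r_l$ coordinates and merge them into one mode. Give this mode $q=a=Q:=\prod_{l\text{ short}}r_l$. It contributes $\sqrt Q=\prod_{l\text{ short}}h_l(m')$ to $\eta$.

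Call a mode of this construction *long* if its parameter $a$ is at least $Kn$. There are at least two long modes. Indeed, if $k$ is the only tall mode, then $Q=r_{-k}\ge r_k\ge Kn$. So the hypothesis $n^2\le\prod q_k$ of Lemma 6 holds.

Let $\pi_0$ be the resulting prior, padded with zeros. The added entries are pure noise, independent of the signal, and do not help a polynomial estimator. Every draw belongs to $\mathcal F(0)$. Moreover $\eta\ge2^{-d}H(m)$, and every degree-$D$ map has risk at least $n\gamma\eta/2$ under $\pi_0$.

**Step 3 (Singular values).** For a long mode, let $F_k=[\xi_{k,1},\dots,\xi_{k,n}]$. For a short mode $l$, let $A_{l,j}$ be the mode-$l$ matricization of the $j$th merged factor; it has size $r_l\times(Q/r_l)$. Let $\mathcal E$ be the event that

$$
F_k^\top F_k\succeq\frac{a_k}2I\ \text{ for all long }k,\qquad\sum_jA_{l,j}A_{l,j}^\top\succeq\frac{nQ}{2r_l}I\ \text{ for all short }l.
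$$

Lemma 7 applies to each of these matrices, since $a_k\ge Kn$ and $nQ/r_l\ge Kr_l$. Conditionally on any choice of the supports of the factors, and for large $C_0$,

$$
\mathbb P(\mathcal E^c\mid\text{supports})\le4de^{-cK}\le9^{-dD}/4. \tag{12}
$$

We show that $\mathcal E$ implies $\mathbf X\in\mathcal F(\lambda)$. Take a set $S$ of modes of the construction that includes a long one. The Gram matrix of the $n$ vectors $\bigotimes_{k\in S}\xi_{k,j}$ is the entrywise product of the individual Gram matrices. By the Schur product theorem, on $\mathcal E$ it dominates $\frac12\prod_{k\in S}a_k\cdot I$.

For a tall mode $k$, we have $X_k=\theta F_kR^\top$, where the columns of $R$ are the tensor products of the other factors. These include a long mode. Hence the nonzero squared singular values of $X_k$ are at least $\theta^2\prod a_{k'}/4=\gamma\eta/4$.

For a short mode $l$, let $w_j$ be the tensor product of the tall factors in the $j$th term. For $y$ supported on $[r_l]$,

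$$
\|y^\top X_l\|^2=\theta^2\Big\|\sum_j(A_{l,j}^\top y)\otimes w_j\Big\|^2\ge\frac{\theta^2}2\prod_{k\text{ tall}}a_k\sum_j\|A_{l,j}^\top y\|^2\ge\frac{\gamma\eta}4\|y\|^2.
$$

Since $\gamma\eta/4\ge2^{-d-2}\gamma\kappa\lambda^2\ge\lambda^2$, the claim follows.

**Step 4 (Conditioning).** Let $\pi$ be $\pi_0$ conditioned on $\mathcal E$, so that $\pi$ is supported on $\mathcal F(\lambda)$.

Fix the supports. Each entry $h$ of $f(\mathbf Y)-\mathbf X$ is then a polynomial of degree at most $dD$ in independent signs and Gaussians. Bonami's inequality gives $\mathbb Eh^4\le9^{dD}(\mathbb Eh^2)^2$ (O'Donnell, 2014, Chapter 9). By Cauchy–Schwarz and (12),

$$\mathbb E[h^21_{\mathcal E^c}]\le\tfrac12\mathbb Eh^2.$$

Average over the supports and sum over the entries. The risk under $\pi$ is at least half the risk under $\pi_0$, and so it is at least

$$\frac{n\gamma\eta}4\ge\frac{\gamma\,mH(m)}{2^{d+2}K^{2d+2}}\ge\frac{\Phi(\kappa\lambda^2)}\kappa.\qquad\square$$

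### A.3 Proof of Proposition 1

Condition on the list of candidates, and let $\mathbf X^*$ be the one closest to $\mathbf X$. Put $a=\|\tilde{\mathbf X}-\mathbf X\|_F$ and $b=\|\mathbf X^*-\mathbf X\|_F$. The selection rule gives

$$a^2-b^2\le2\langle\mathbf Z'',\tilde{\mathbf X}-\mathbf X^*\rangle\le2\zeta(a+b),$$

where $\zeta$ is the largest absolute value of at most $p$ variables with law $N(0,2)$. Thus $a\le b+2\zeta$, and $\mathbb E\zeta^2\le CL\le C\Psi$.

The candidate with the correct ranks obeys Theorems 1 and 2 outside an event of probability $Cp^{-2}$. On that event, $b\le\|\mathbf Z'\|_F$. By Cauchy–Schwarz, the event contributes at most $C$ to $\mathbb Eb^2$. $\square$

## Appendix B. Technical Lemmas

We use three standard facts (Vershynin, 2012; Birgé, 2001, Lemma 8.1). Here $Z$ is an $a\times b$ standard Gaussian matrix and $x>0$.

**(G1)** We have $\mathbb E\|Z\|\le\sqrt a+\sqrt b$. With probability at least $1-2e^{-x}$, all singular values of $Z$ are within $\sqrt{a\wedge b}+\sqrt{2x}$ of $\sqrt{a\vee b}$. On this event, $\|ZZ^\top-bI\|\le C\{\sqrt{b(a+x)}+a+x\}$.

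**(G2)** A $1$-Lipschitz function of $Z$ exceeds its mean by $\sqrt{2x}$ with probability at most $e^{-x}$.

**(G3)** A $\chi_n^2$ variable with noncentrality $\mu$ exceeds $n+\mu+2\sqrt{(n+2\mu)x}+2x$ with probability at most $e^{-x}$. It falls below $n+\mu-2\sqrt{(n+2\mu)x}$ with probability at most $e^{-x}$. In particular, $\mathbb P(\chi_n^2>2n+3x)\le e^{-x}$.

**Lemma 1 (Screening).** *With probability at least $1-2pe^{-t}$, every slice above the screening level has nonzero signal, and every slice not above it has signal energy at most $8\sqrt{nt}+12t$.*

*Proof.* Apply (G3) with $x=t$ to each of the at most $p$ slices. The first claim is immediate. A slice of energy $\mu$ that is not above the level satisfies

$$\mu\le2\sqrt{(n+2\mu)t}+2\sqrt{nt}+2t\le4\sqrt{nt}+\mu/2+6t.\qquad\square$$

The next lemma is a gap-free bound in the spirit of Cai and Zhang (2018).

**Lemma 2 (One-sided PCA).** *Let $A=M+Z$ be $a\times b$, with $\operatorname{rank}M\le\rho$, and let $O=\mathrm{SVD}_\rho(A)$. With probability at least $1-4e^{-t}$,*

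$$\|P_O^\perp M\|^2\le C\{a+t+\sqrt{b(a+t)}\}.$$

*Proof.* We may assume $\rho<a$. Let $V$ be an orthonormal basis of the row space of $M$, with $\rho'$ columns, and let $V_\perp$ complete it. Then

$$AA^\top-(b-\rho')I=G+E,\qquad G=AVV^\top A^\top,\quad E=ZV_\perp V_\perp^\top Z^\top-(b-\rho')I.$$

By (G1), $\|E\|\le\epsilon:=C\{a+t+\sqrt{b(a+t)}\}$. Since $G$ has rank at most $\rho$, the $(\rho+1)$th eigenvalue of $G+E$ is at most $\epsilon$. Hence $P_O^\perp GP_O^\perp\preceq2\epsilon I$, and

$$\|P_O^\perp M\|\le\|P_O^\perp AV\|+\|ZV\|\le\sqrt{2\epsilon}+2\sqrt a+\sqrt{2t}.\qquad\square$$

**Lemma 3 (The subroutine Lead).** *Let $M$ be $a\times b$, with rank at most $\rho$ and at most $u$ nonzero rows, where $1\le u\le a$. Let $A$ and $A'$ be independent noisy copies of $M$, and let $O=\mathrm{Lead}_\rho(A,A')$. With probability at least $1-Ce^{-t}$, the matrix $P_O^\perp M$ is*

$$\big(C\{\omega(a,b)+u\},\ Cu\log(ea/u)\big)\text{-small}.$$

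*Proof.* If $a\le b$, this follows from Lemma 2. Let $a>b$, and write $A=M+Z$ and $\omega=\omega(a,b)$. Put $g=\sqrt b+\sqrt{2t}$. Let $I$ be a set of $u$ rows containing the support of $M$.

By (G1), all singular values of $Z$ are within $g$ of $\sqrt a$. Thus $1_I$ is feasible in (3). The minimizer therefore has $\sum w_i\le u$, and $|J|\le2u$.

Consider a set $S$ of $u$ rows and an integer $j\le b$. The supremum of $\|Z_SV\|_F$ over matrices $V$ with $j$ orthonormal columns is $1$-Lipschitz in $Z$. Its mean is at most $\sqrt j(\sqrt u+\sqrt b)$. Apply (G2) with $x=u\log(ea/u)+\log b+t$ and take a union bound. Simultaneously for all such $S$, $j$ and $V$,

$$\|Z_SV\|_F^2\le\Gamma_j:=Cj(u+b+t)+Cu\log(ea/u).$$

Since $0\le w_i\le1$ and $\sum w_i\le u$, we also have $\sum_iw_i\|V^\top Z_i\|^2\le\Gamma_j$. Feasibility of $w$ now gives

$$
\begin{aligned}
\sum_{i\in I}(1-w_i)\|V^\top A_i\|^2&\le j(\sqrt a+g)^2-\sum_{i\notin I}(1-w_i)\|V^\top Z_i\|^2\\
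&\le j(\sqrt a+g)^2-\|ZV\|_F^2+2\Gamma_j\\
&\le j\{(\sqrt a+g)^2-(\sqrt a-g)_+^2\}+2\Gamma_j\\
&\le Cj\omega+2\Gamma_j.
\end{aligned}
$$

Outside $J$ we have $1-w_i>1/2$. Therefore

$$\|M_{J^c}V\|_F^2\le2\|A_{I\setminus J}V\|_F^2+2\Gamma_j\le C(j\omega+\Gamma_j).$$

As $b+t\le C\omega$, the matrix $M_{J^c}$ is small with the stated parameters.

Finally, apply Lemma 2 to the rows $J$ of $A'$. It gives $\|P_O^\perp M_J\|^2\le C(u+b+t)$. Adding the two parts completes the proof. $\square$

**Lemma 4 (Row-sparse denoising).** *Let $A=M+Z$ be $p_k\times b$, where $M$ has at most $s_k$ nonzero rows. Let $J$ minimize (4). With probability at least $1-e^{-x}$,*

$$\|A_J-M\|_F^2\le C(s_kb+s_k\ell_k+x).$$

*Proof.* Apply (G3) to each nonempty set $S$ of rows, with deviation parameter $2|S|\log(ep_k/|S|)+x$. The failure probabilities sum to at most $e^{-x}\sum_{j\ge1}e^{-j}\le e^{-x}$. On the remaining event, for all $S$,

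$$\|Z_S\|_F^2\le\tfrac12\mathrm{pen}(|S|)+3x.$$

Let $I$ be a set of $s_k$ rows containing the support of $M$. Comparing $J$ with $I$ in (4) gives

$$\|A_{I\setminus J}\|_F^2+\mathrm{pen}(|J|)\le\|Z_{J\setminus I}\|_F^2+\mathrm{pen}(s_k).$$

Hence $\|A_{I\setminus J}\|_F^2+\frac12\mathrm{pen}(|J|)\le\mathrm{pen}(s_k)+3x$. The result follows from

$$\|A_J-M\|_F^2\le\|Z_J\|_F^2+2\|A_{I\setminus J}\|_F^2+2\|Z_I\|_F^2.\qquad\square$$

**Lemma 5 (Captured directions).** *Suppose that the nonzero singular values of $M$ are at least $\lambda$, and that $P_O^\perp M$ is $(\lambda^2/4,\beta)$-small. Then there is a subspace $\mathcal U$ such that $\|O^\top y\|^2\ge\|y\|^2/2$ for all $y\in\mathcal U$, and $\|P_{\mathcal U}^\perp M\|_F^2\le4\beta$.*

*Proof.* Choose an orthonormal basis $(u_i)$ of the column space of $M$ with $u_i^\top P_O^\perp u_{i'}=\delta_i1\{i=i'\}$. Let $\mathcal U$ be spanned by the $u_i$ with $\delta_i\le1/2$. The first claim follows.

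Suppose there are $j$ remaining indices. For these, the vectors $f_i=P_O^\perp u_i/\sqrt{\delta_i}$ are orthonormal, and $f_i^\top P_O^\perp M=\sqrt{\delta_i}\,u_i^\top M$. So $\Delta=\|P_{\mathcal U}^\perp M\|_F^2$ satisfies

$$j\lambda^2\le\Delta\le2(j\lambda^2/4+\beta)\le\Delta/2+2\beta.\qquad\square$$

**Lemma 6 (Sums of sparse spikes).** *Consider at most $d$ modes, with integers $1\le a_k\le q_k$. Put $N=\prod q_k$ and $\eta=\prod\min(a_k,\sqrt{q_k})$, and let $n\le\sqrt N$. Let the $\xi_{k,j}$ be independent and uniform on the vectors in $\{0,\pm1\}^{q_k}$ with exactly $a_k$ nonzero entries. Define*

$$\mathbf X=\theta\sum_{j=1}^n\bigotimes_k\xi_{k,j},\qquad\theta^2\prod_ka_k=\gamma\eta,\qquad\gamma=\tfrac12(D+1)^{-2d-4}.$$

*Then every degree-$D$ map $f$ satisfies $\mathbb E\|f(\mathbf X+\mathbf Z)-\mathbf X\|_F^2\ge n\gamma\eta/2$.*

*Proof.* Fix an entry $i^1$, and put $\rho_k=a_k/q_k$. Its second moment is

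$$\nu=\mathbb E\mathbf X_{i^1}^2=n\theta^2\prod_k\rho_k=n\gamma\eta/N\le\gamma\le1/4.$$

We use Theorem 2.2 of Schramm and Wein (2022). It states that, for any prior and standard Gaussian noise, a degree-$D$ estimate of $\mathbf X_{i^1}$ has mean squared error at least

$$\nu-\sum_{b=1}^{D+1}\frac{S_b}{(b-1)!},\qquad S_b=\sum_{i^2,\dots,i^b}\operatorname{cum}(\mathbf X_{i^1},\dots,\mathbf X_{i^b})^2.$$

Here $\operatorname{cum}$ denotes the joint cumulant. Clearly $S_1=0$ and $S_2=\nu^2$.

By independence, the cumulant is $n$ times that of a single spike. Let $v_k$ be the number of distinct values among $i_k^1,\dots,i_k^b$. Expand the single-spike cumulant into products of moments over set partitions. The absolute values of the coefficients sum to at most $b^b$. A product vanishes unless, in every mode, each value occurs an even number of times in each block. A product that does not vanish is at most $\theta^b\prod_k\rho_k^{v_k}$.

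So only even $b$ and $v_k\le b/2$ contribute, and

$$|\operatorname{cum}|\le nb^b\theta^b\prod_k\rho_k^{v_k}.$$

In mode $k$, at most $q_k^{v-1}v^{b-1}$ index sequences have $v_k=v$. Moreover,

$$\sum_{v=1}^{b/2}q_k^{v-1}v^{b-1}\rho_k^{2v}\le b^b\rho_k^2\max(1,q_k\rho_k^2)^{b/2-1}=b^b\rho_k^2\Big(\frac{a_k}{\min(a_k,\sqrt{q_k})}\Big)^{b-2}.$$

Multiplying over the modes gives $S_b\le\nu^2b^{(d+2)b}\gamma^{b-2}$. For $4\le b\le D+1$ we have $b\le2(b-2)$, and hence $S_b\le\nu^22^{-(b-2)}$.

Each entry therefore has error at least $\nu-2\nu^2\ge\nu/2$. Summing over the $N$ entries proves the lemma. $\square$

**Lemma 7 (Matrices of random signs).** *Suppose each of the $j$ columns of $F$ has a fixed support of size $a\ge Kj$, and that the nonzero entries are independent uniform signs. If $K$ exceeds an absolute constant, then $F^\top F\succeq(a/2)I$ with probability at least $1-2e^{-cK}$.*

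*Proof.* For a unit vector $y$, the entries of $Fy$ are independent and sub-Gaussian. Their variance proxies equal their variances $v_i$, which satisfy $v_i\le1$ and $\sum v_i=a$. Bernstein's inequality gives

$$\mathbb P\big(\big|\|Fy\|^2-a\big|>a/4\big)\le2e^{-ca}.$$

A union bound over a $1/4$-net of size $9^j$ yields $\|F^\top F-aI\|\le a/2$, except with probability at most $2\cdot9^je^{-ca}$. For large $K$, this is at most $2e^{-cK/2}$. $\square$
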